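\documentclass[english,prd,twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Entropy of gravitationally collapsing matter beyond first order
and spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the thermodynamic entropy of a cold gas through a
gravitational collapse of arbitrary amplitude, letting kinetic theory
determine the temperature. In any irrotational dust spacetime the
entropy increases, whatever the collision rate, as long as the
direction of the shear has turned by at most $30^\circ$. No larger
angle works for all shear histories. In the Lema\^{\i}tre--Tolman--Bondi
and Szekeres models the entropy increases all the way to the
singularity if and only if the density contrast has no turning point, a
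condition met by every growing mode. After a turning point it falls
while the gas collapses, which disproves a conjecture of Amarzguioui
and Gr{\o}n. For growing perturbations of an FRW universe the increase
is of second order, and without collisions it approaches half the ratio
of the squared Weyl and Ricci tensors. Finally, for a collisionless gas
of finite temperature, the second order entropy of a mode increases for
all infalling isothermal initial data if and only if the wavelength is
at least the Jeans length.
\end{abstract}

\maketitle

\section{Introduction}
The microwave background shows that the universe started out remarkably
smooth, with a temperature that is uniform to about one part in $10^5$
\cite{spergel03}. Gravity has since gathered the matter into galaxies
and clusters. For a gas in a container such a passage from a uniform to
a clumpy state would lower the entropy, and one is led to ask in what
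sense structure formation obeys the second law of thermodynamics.

One answer, due to Penrose \cite{penrose79}, is that the gravitational
field has an entropy of its own which is tied to the Weyl tensor. The
measures proposed for it include the ratio of the Weyl to the Ricci
curvature \cite{wainwright84}, the relative entropy of the density field
\cite{hosoya04,li12} and a construction based on the Bel--Robinson
tensor \cite{clifton13}. Conditions for their growth have been worked
out in the Lema\^{\i}tre--Tolman--Bondi (LTB) and Szekeres models
\cite{sussman14,pizana22} and for spherical perfect fluids
\cite{chakraborty26}.

Amarzguioui and Gr{\o}n \cite{amarzguioui05} gave another answer, namely
that the ordinary entropy of the gas increases by itself. They treated a
single spherical overdensity in a flat FRW universe to first order, and
obtained the temperature by assuming hydrostatic equilibrium. They then
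conjectured that the entropy increases with time in every gravitational
collapse of a gas.

Later work on the entropy of the matter has taken other directions.
Wallace \cite{wallace10} and Pinochet and Sonnino \cite{pinochet26}
study slowly contracting clouds, for which the increase is found in the
emitted radiation. Wren \cite{wren18} calculates the Boltzmann entropy
created by two-body encounters, to second order around a static
Newtonian background. McDonald \cite{mcdonald11} finds the second order
correction to the mean temperature of collisionless matter, and Kitaura
\cite{kitaura26} discusses the growth of phase space entropy once
streams have crossed. It is also well known that a coarse-grained
entropy cannot fall below its value in an initial state of local
equilibrium \cite{jaynes65,tremaine86}, although it need not be
monotonic \cite{kandrup87,jou88}. As far as we know, it has not been
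determined when the entropy of the gas is monotonic in a nonlinear
collapse.

In this paper we will give a necessary and sufficient condition for
this. We use the same entropy as Ref.~\cite{amarzguioui05} and, as is
done there, we let the gas gravitate as dust. However, we take the
temperature from the kinetic equation, and we assume neither a symmetry
nor a small amplitude. We find that the conclusion of
Ref.~\cite{amarzguioui05} holds exactly for all spherical growing modes,
up to the singularity, and for a large class of flows without symmetry.
The increase begins at second order, not at first, and the general
conjecture is false.

The paper is organized in the following way. Section \ref{sec:box}
illustrates the mechanism with a gas in a box, and section
\ref{sec:kin} sets up the kinetic theory. In section \ref{sec:gen} we
derive the general conditions for increasing entropy. These are applied
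to perturbed FRW models in section \ref{sec:frw} and to the exact LTB
and Szekeres solutions in section \ref{sec:sz}. In section
\ref{sec:warm} we allow the thermal motion to affect the collapse, and
in section \ref{sec:con} we conclude. Two of the proofs are given in
appendices.

\section{Simple picture: Ideal gas in a deforming box}\label{sec:box}
In this section we show that the entropy of a gas responds to changes of
shape and not to changes of volume.

The entropy per particle of a monatomic ideal gas, in units of $k_B$, is
\begin{equation}\label{s}
 s=\ln\frac{T^{3/2}}{n}+\text{const}\,,
\end{equation}
where $n$ is the number density and $\frac32k_BT$ is the mean kinetic
energy of a particle in the rest frame of the gas. This is what we mean
by the thermodynamic entropy, also when the gas is out of equilibrium.

Consider a collisionless gas of temperature $T_0$ in a rectangular box,
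and let the three sides be slowly stretched by factors
$\lambda_1,\lambda_2,\lambda_3$. The momentum of a particle along the
$a$th side scales as $1/\lambda_a$, so that
$T=\frac13T_0\sum_a\lambda_a^{-2}$, while $n$ is divided by
$\lambda_1\lambda_2\lambda_3$. The entropy thus changes by
\begin{equation}\label{box}
 s-s_0=\frac32\ln\frac{\frac13\left(\lambda_1^{-2}+\lambda_2^{-2}
 +\lambda_3^{-2}\right)}{(\lambda_1\lambda_2\lambda_3)^{-2/3}}\,.
\end{equation}
This is the ratio of an arithmetic to a geometric mean under the
logarithm, so the change is never negative. It vanishes for an isotropic
compression, however hot the gas becomes, and it is of second order for
a small deformation. It also returns to zero if the box regains its
shape.

Each element of a collapsing gas is such a box, deformed by tidal
forces. We must therefore find out whether gravity keeps the deformation
growing, and we must allow for collisions and for principal axes that
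change with time.

\section{Kinetic theory of a cold gas}\label{sec:kin}
We consider an arbitrary smooth solution of the Einstein equations with
irrotational dust and a cosmological constant $\Lambda$. In comoving
coordinates, with $c=1$, the line element is
\begin{equation}\label{metric}
 ds^2=dt^2-\gamma_{ij}(t,\mathbf x)\,dx^idx^j\,.
\end{equation}
The expansion $\Theta$ and the trace-free shear $\sigma_{ij}$ are defined
by
\begin{equation}
 K_{ij}\equiv\tfrac12\dot\gamma_{ij}
 =\tfrac13\Theta\gamma_{ij}+\sigma_{ij}\,,
\end{equation}
where the dot denotes $\partial/\partial t$. Indices on these tensors
are raised with $\gamma^{ij}$ taken at the same time.

The distribution function $f(t,x^i,p_i)$ of particles of mass $m$ obeys
the Boltzmann equation
\begin{equation}\label{boltz}
 \dot f+\frac{\gamma^{ij}p_j}{\mathcal E}\frac{\partial f}{\partial x^i}
 -\frac{\gamma^{jk}{}_{,i}\,p_jp_k}{2\mathcal E}
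 \frac{\partial f}{\partial p_i}=C[f]\,,
\end{equation}
with $\mathcal E^2=m^2+\gamma^{ij}p_ip_j$. Let the thermal speed be of
order $\epsilon$, so that $f$ varies with $p_i$ on the scale
$\epsilon m$. The second and third terms in Eq.~\eqref{boltz} are then
of relative order $\epsilon$, and the pressure is of order $\epsilon^2$
times the density. By a \emph{cold gas} we mean the leading order of this
expansion, in which the metric is that of dust and $\dot f=C[f]$. This
is appropriate on scales far above the Jeans length, until shells cross.
No assumption is made about the size of the inhomogeneities.

For the collisions we use the relaxation form $C[f]=\nu(f_{\rm eq}-f)$
\cite{bgk54}. Here $f_{\rm eq}$ is the Maxwellian with the same density,
mean velocity and temperature as $f$, and the collision rate
$\nu(t,\mathbf x)\geq0$ is any continuous function. At the initial time
$t_0$ the gas is Maxwellian and at rest relative to the dust, with an
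arbitrary temperature $T_0(\mathbf x)>0$.

The zeroth and first moments of $\dot f=C[f]$ show that
$n\sqrt{\det\gamma}$ is constant and that the gas stays at rest. We
define the second moments and the temperature by
\begin{equation}
 P_{ij}=\frac{\langle p_ip_j\rangle}{mk_B}\,,\qquad
 T=\tfrac13\gamma^{ij}P_{ij}\,.
\end{equation}
They obey the closed equation
\begin{equation}\label{Pdot}
 \dot P_{ij}=-\nu\left(P_{ij}-T\gamma_{ij}\right).
\end{equation}
This is the covariant form of the classical moment equation for
homoenergetic flows \cite{truesdell56,james19}. It also follows from the
full collision integral for Maxwell molecules, with $\nu\propto n$.
Introducing $W(t',t)=\exp(-\int_{t'}^t\nu\,dt'')$, we can write it as
\begin{align}
 P_{ij}(t)={}&W(t_0,t)\,T_0\,\gamma_{ij}(t_0)\notag\\
 &+\int_{t_0}^t\!dt'\,\nu(t')W(t',t)\,T(t')\,\gamma_{ij}(t')\,.
 \label{Psol}
\end{align}
The gas thus remembers the earlier metrics, each with a non-negative
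weight. From Eq.~\eqref{Pdot} we also get
\begin{equation}\label{Tdot}
 \dot T=-\tfrac23K^{ij}P_{ij}\,.
\end{equation}
Since $P_{ij}$ is positive definite, $|\dot T|/T$ is at most twice the
largest absolute eigenvalue of $K^i{}_j$. On a finite interval $T$ is
therefore bounded above and away from zero, uniformly in $\nu$.

\section{Entropy of a cold gas in a general dust spacetime}
\label{sec:gen}
Along each worldline the entropy \eqref{s} is
\begin{equation}\label{sgamma}
 s=\tfrac32\ln T+\tfrac12\ln\det\gamma+\text{const}\,.
\end{equation}
The total entropy is $S=k_B\int s\,dN$, where
$dN=n\sqrt{\det\gamma}\,d^3x$ does not depend on time.

We first recover the known lower bound \cite{jaynes65}. Let $P_a$ be the
eigenvalues of $P^i{}_j$. Equation \eqref{Pdot} gives
\begin{equation}
 \frac{d}{dt}\ln\det P_{ij}=\nu\Big(T\sum_aP_a^{-1}-3\Big)\geq0\,,
\end{equation}
because the arithmetic mean $T$ is at least the harmonic mean. It is also
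at least the geometric mean, so that $T^3\det\gamma\geq\det P_{ij}$, with
equality at $t_0$. Hence
\begin{equation}\label{bound}
 s(t)\geq s(t_0)\,.
\end{equation}

When does the entropy actually increase? Equations \eqref{Tdot} and
\eqref{sgamma} give $T\dot s=-\sigma^{ij}P_{ij}$. We define the purely
geometrical quantity
\begin{equation}\label{chi}
 \chi(t',t)\equiv-\sigma^{ij}(t)\,\gamma_{ij}(t')\,,
\end{equation}
which is positive when the present shear adds to the deformation
accumulated since $t'$. Inserting Eq.~\eqref{Psol}, we obtain
\begin{align}
 T\dot s={}&W(t_0,t)\,T_0\,\chi(t_0,t)\notag\\
 &+\int_{t_0}^t\!dt'\,\nu(t')W(t',t)\,T(t')\,\chi(t',t)\,.\label{sdot}
\end{align}
As a check, note that $\chi\approx2(t-t')\sigma_{ij}\sigma^{ij}$ for $t'$
close to $t$. For large $\nu$ we thus get
$\dot s\approx2\sigma_{ij}\sigma^{ij}/\nu$, which is the usual viscous
heating.

If $\chi(t',t)\geq0$ for all $t'$ in $[t_0,t]$, then $\dot s(t)\geq0$,
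and the inequality is strict if also $\chi(t_0,t)>0$. Suppose instead
that $\chi(t',t)$ is negative somewhere, so that $\chi\leq-b<0$ on some
interval of $t'$. Choose $\nu$ to vanish outside this interval. The
integral in Eq.~\eqref{sdot} is then at most $-bT_{\min}[1-W(t_0,t)]$,
where $T_{\min}>0$ does not depend on $\nu$. By making $\nu$ large we can
make $W(t_0,t)$ as small as we like, and $\dot s(t)$ becomes negative.
We have shown the following.

\emph{The entropy of a cold gas is non-decreasing at time $t$ for every
collision rate if and only if $\chi(t',t)\geq0$ for all $t'$ in
$[t_0,t]$.}

This condition can be guaranteed without knowing how large the
deformation is. Let $\sigma$ be the matrix of the shear in an orthonormal
frame that is parallel transported along the worldline, and write
$A\cdot B=\tr(AB)$ and $|A|^2=A\cdot A$ for symmetric matrices. If the
shear does not vanish on $[t_0,t]$, its direction
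$\hat\sigma=\sigma/|\sigma|$ turns through the total angle
\begin{equation}\label{Omega}
 \Omega(t)=\int_{t_0}^t\left|\frac{d\hat\sigma}{dt'}\right|dt'\,.
\end{equation}
This counts both rotations of the principal axes and changes in the
ratios of the eigenvalues. The shear obeys
$\dot\sigma=-\frac23\Theta\sigma-(\sigma^2)^{\rm TF}-E$, where $E$ is
the electric Weyl tensor and TF denotes the trace-free part. The turning
is thus driven by the part of $E+(\sigma^2)^{\rm TF}$ that is orthogonal
to $\sigma$. In appendix \ref{app:turn} we prove that $\Omega(t)\leq\pi/6$
implies $\chi(t',t)>0$ for $t_0\leq t'<t$, which gives our first main
result.

\emph{In any irrotational dust spacetime, and for any collision rate, the
entropy of a cold gas increases strictly for as long as the shear is
non-zero and $\Omega\leq30^\circ$. For every larger bound on $\Omega$
there is a shear history that makes the entropy decrease.}

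The conditions $\sigma\neq0$ and $\Omega<30^\circ$ survive small changes
of the metric and its first two time derivatives on a compact region. The
increase of entropy is therefore stable under perturbations that have no
symmetry at all.

\section{Perturbed FRW models}\label{sec:frw}
We now return to the flat, matter dominated universe of
Ref.~\cite{amarzguioui05}, but let the Bardeen potential
$\Phi(\mathbf x)$ be any non-constant smooth function on a periodic box.
In the gauge \eqref{metric} the growing mode is \cite{matarrese98}
\begin{equation}\label{lin}
 \gamma_{ij}=a^2\left[\left(1-\tfrac{10}{3}\Phi\right)\delta_{ij}
 -2D\,\Phi_{,ij}\right],
\end{equation}
where $D=\eta^2/6\propto a$, $\eta$ is conformal time, and we set
$a(t_0)=1$. The density contrast is $\delta=D\nabla^2\Phi$. If $\Psi$
denotes the trace-free part of the matrix $\Phi_{,ij}$, then to first
order
\begin{equation}
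 \sigma=-\dot D\,\Psi\,,\qquad E=4\pi G\rho\,D\,\Psi\,.
\end{equation}
The shear is exactly trace-free, so the first order metric determines
$\chi$ to second order:
\begin{equation}
 \chi(t',t)=2\,\frac{a^2(t')}{a^2(t)}\,\dot D(t)
 \left[D(t)-D(t')\right]|\Psi|^2\,.
\end{equation}
We insert this into Eq.~\eqref{sdot}, use that $a^2T$ is constant to
zeroth order, and integrate by parts with
$\nu(t')W=\partial W/\partial t'$. The result is
\begin{equation}\label{sdot2}
 \dot s=2|\Psi|^2\,\dot D(t)\int_{t_0}^t\!dt'\,W(t',t)\,\dot D(t')
 \geq0\,.
\end{equation}
Thus the entropy increases wherever there is a tidal field, for every
shape of the perturbation and every collision rate.

Note that there is no first order term. Such a term would change sign
with $\Phi$, which Eq.~\eqref{bound} forbids. The first order increase
found in Ref.~\cite{amarzguioui05} comes from the assumed hydrostatic
temperature gradient, and matter in free fall is not in hydrostatic
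equilibrium. The kinetic equation gives instead the adiabatic law
$T=T_0a^{-2}[1+\frac23(\delta-\delta_0)]$ at this order, where $\delta_0$
is the initial contrast.

The increase also holds for the exact entropy if the amplitude is small
enough. Take a smooth family of exact solutions, with a smooth collision
rate, whose first order term in the amplitude $A$ is given by
Eq.~\eqref{lin}. The rate $\dot S$ is smooth, vanishes at $t_0$ and is of
order $A^2$, so that $\dot S=A^2(t-t_0)J(t,A)$ with $J$ continuous.
Equation \eqref{sdot2} gives $J(t,0)>0$ for $t\geq t_0$, because
integration by parts shows that
\begin{equation}\label{korn}
 \int|\Psi|^2d^3x=\tfrac23\int(\nabla^2\Phi)^2d^3x>0\,.
\end{equation}
On any finite time interval $S$ is therefore strictly increasing for all
sufficiently small $A\neq0$.

For a collisionless gas Eq.~\eqref{sdot2} integrates to
$s-s_0=[D-D(t_0)]^2|\Psi|^2$. To lowest order the curvature invariants
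are $C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu}=8|E|^2$ and
$R_{\mu\nu}R^{\mu\nu}=(8\pi G\rho)^2$. We can therefore write
\begin{equation}\label{weyl}
 s-s_0=\frac12\left(1-\frac1a\right)^2
 \frac{C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu}}{R_{\mu\nu}R^{\mu\nu}}\,.
\end{equation}
The last factor is the ratio proposed as a measure of gravitational
entropy in Ref.~\cite{wainwright84}. For $a\gg1$ it is just twice the
ordinary entropy gained per particle.

Using Eq.~\eqref{korn}, the total gain for $N$ particles is
\begin{equation}\label{total}
 \Delta S=\tfrac23Nk_B\,\overline{(\delta-\delta_0)^2}\,,
\end{equation}
where the bar denotes a spatial average. For $a\gg1$ this is $4k_B/3m$
times the relative entropy $\frac12mN\overline{\delta^2}$ of
Ref.~\cite{hosoya04}, whose connection with the Weyl tensor was found in
Ref.~\cite{li12}. As a check, Eqs.~\eqref{s} and \eqref{total} with
$\delta_0\to0$ raise the mean temperature by the fraction
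$(\frac49-\frac19)\overline{\delta^2}=\frac13\overline{\delta^2}$. This
is the result of McDonald \cite{mcdonald11}.

\section{Spherically symmetric and Szekeres collapse}\label{sec:sz}
In this section we follow the collapse all the way to the singularity.
The Szekeres dust solutions \cite{szekeres75,plebanski06} have the form
\begin{equation}
 ds^2=dt^2-X^2dz^2-Y^2(dx^2+dy^2)\,,
\end{equation}
where $X$ depends on all four coordinates, $Y=R(t,z)\,e^{\psi(x,y,z)}$
and
\begin{equation}\label{fried}
 \dot R^2=\frac{2GM(z)}{R}+\kappa(z)+\frac{\Lambda}{3}R^2\,.
\end{equation}
In general they have no Killing vectors. They include the LTB models, in
which $z$ is the radial coordinate and $R$ is the areal radius. We assume
that $M>0$ and $\rho>0$, and consider a worldline on an interval where
$X$ and $Y$ are positive and finite.

Let $\rho_q=3M/4\pi R^3$, which in the spherical case is the mean density
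inside the shell. We define
\begin{equation}
 \xi=\frac{\rho_q}{\rho}\,,\qquad F=1-\xi=\frac{\rho-\rho_q}{\rho}\,,
\end{equation}
so that $F$ is an exact density contrast. Along the worldline
$\rho\propto1/XY^2$ and $\rho_q\propto1/Y^3$, and hence
$\xi\propto X/Y$. Equation \eqref{fried} and the Raychaudhuri equation
give
\begin{equation}
 \frac{\ddot Y}{Y}=-\frac{4\pi G}{3}\rho_q+\frac\Lambda3\,,\quad
 \frac{\ddot X}{X}+2\frac{\ddot Y}{Y}=-4\pi G\rho+\Lambda\,,
\end{equation}
so that $\ddot X/X-\ddot Y/Y=-4\pi G\rho F$. The derivative of
$Y^2\dot\xi$ is $Y^2\xi(\ddot X/X-\ddot Y/Y)$, and we arrive at the
linear equation of Goode and Wainwright \cite{goode82},
\begin{equation}\label{GW}
 \frac{d}{dt}\left(Y^2\dot F\right)=4\pi G\rho_qY^2F\,.
\end{equation}
If $F$ vanishes identically, so does the shear, and $s$ is constant. We
leave such worldlines aside. Then $F$ and $\dot F$ never vanish together,
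and
\begin{equation}\label{mono}
 \frac{d}{dt}\left(Y^2F\dot F\right)
 =Y^2\dot F^2+4\pi G\rho_qY^2F^2>0\,.
\end{equation}

We call a zero of $\dot F$ a \emph{turning point}. By Eq.~\eqref{mono}
there is at most one. By Eq.~\eqref{GW}, $\dot F$ changes sign there and
$|F|$ has a minimum. If $F\dot F\geq0$ at $t_0$, Eq.~\eqref{mono} shows
that there is no turning point after $t_0$. This is so for every growing
mode, that is, whenever $F\to0$ at the big bang, since $F^2$ must then
have been increasing at some time before $t_0$. In particular it is so
for all LTB models with a simultaneous big bang, which are the exact
counterparts of the perturbations in Ref.~\cite{amarzguioui05}.

The shear is $\sigma=(\dot\xi/3\xi)\diag(2,-1,-1)$, with the $z$
direction first. Equation \eqref{chi} then becomes
\begin{equation}\label{chisz}
 \chi(t',t)=\frac{2\dot\xi(t)}{3\xi(t)}\,
 \frac{Y^2(t')}{Y^2(t)}\left[1-\frac{\xi^2(t')}{\xi^2(t)}\right].
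\end{equation}
Inserting this into Eq.~\eqref{sdot}, we find
\begin{equation}\label{sdotsz}
 T\dot s=\frac{2\dot\xi}{3\xi}\,\Pi\,,
\end{equation}
where $\Pi(t)$ is a continuous function. It is a superposition of the
square brackets in Eq.~\eqref{chisz} with non-negative weights, and the
weight of $t'=t_0$ is positive.

If there is no turning point in $(t_0,t]$, then $\xi$ is strictly
monotonic, $\Pi$ has the sign of $\dot\xi$, and $\dot s>0$. Suppose next
that there is a turning point at $t_1>t_0$. Then $\Pi(t_1)$ is non-zero
and has the sign that $\dot\xi$ had before $t_1$. It keeps this sign for
a while, whereas $\dot\xi$ changes sign at $t_1$. This gives our second
main result.

\emph{Along a worldline of an LTB or Szekeres model, for any $\Lambda$
and any collision rate, the entropy of a cold gas increases throughout
the evolution if and only if the density contrast has no turning point
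after $t_0$. For a growing mode it increases strictly until a singularity
is reached. After a turning point it decreases for some time, although
the contrast is growing.}

No condition on the density profile is needed, and overdense and
underdense regions behave alike. This differs from the gravitational
entropy of Ref.~\cite{clifton13}, which in spherical symmetry grows only
for negative radial shear \cite{chakraborty26}. Moreover, a growing mode
has $\sigma\neq0$ and $\Omega=0$. By section \ref{sec:gen} the entropy
then increases in all sufficiently close dust solutions as well, on any
compact set of such worldlines and up to any fixed time before the
singularity.

Without collisions we can give the entropy in closed form. Setting
$q=\xi(t_0)/\xi(t)$, we get from Eqs.~\eqref{Psol} and \eqref{sgamma}
\begin{equation}\label{closed}
 s-s_0=\frac32\ln\frac{2+q^2}{3}-\ln q\,.
\end{equation}
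For $q$ close to one this is $\frac23(q-1)^2$, in agreement with
Eq.~\eqref{total}. At a shell crossing $q\to\infty$, and the entropy
grows like $2\ln q$ until the cold approximation fails.

We can now test the conjecture of Ref.~\cite{amarzguioui05}. Take
$\Lambda=0$ and specify an LTB model at a time $t_1$ by
\begin{equation}
 R=r\,,\qquad\dot R=H_1r\,,\qquad\rho=\rho_1(r)\,,
\end{equation}
where $r$ is the radial coordinate, $H_1$ is a constant, and $\rho_1$ is
smooth, positive and non-constant. The only constraint is that
$\kappa=H_1^2r^2-2GM/r$ exceed $-1$. The shear vanishes at $t_1$, so this
is a turning point for every worldline with $F\neq0$. Let the gas be in
local equilibrium at a slightly earlier time $t_0$. From
Eq.~\eqref{sdotsz} the total entropy satisfies
\begin{equation}
 \lim_{t\to t_1}\frac{\dot S}{t-t_1}
 =k_B\int\left.\frac{2\ddot\xi\,\Pi}{3\xi T}\right|_{t_1}dN<0\,,
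\end{equation}
since $\ddot\xi(t_1)$ and $\Pi(t_1)$ have opposite signs. The total
entropy therefore decreases just after $t_1$, for every finite collision
rate. If $H_1$ is the Hubble parameter of a flat FRW model and $\rho_1$
is a compensated perturbation of its density, this gives counterexamples
of arbitrarily small amplitude.

The clearest case is a finite cloud in vacuum with $H_1=0$ and a density
that decreases outwards. After $t_1$ every shell falls inwards, the
density of every element rises by the Raychaudhuri equation, and $|F|$
grows on every shell. The solution is symmetric in time about $t_1$. For
a collisionless gas Eq.~\eqref{closed} then shows that $S$ decreases
strictly on the whole interval $t_1<t<2t_1-t_0$ and ends at its initial
value. \emph{The conjecture is thus false.}

There is no conflict with the $H$ theorem here. The Boltzmann entropy
never decreases. What decreases is the amount by which the thermodynamic
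entropy exceeds it, as the collapse undoes the velocity anisotropy that
was created earlier.

\section{Gas of finite temperature}\label{sec:warm}
So far the thermal motion has had no effect on the collapse. We now
include it fully, for a collisionless gas in a periodic box in the flat,
matter dominated universe. We use Newtonian gravity and work to second
order in the entropy.

With the velocity variable $\mathbf v=a^2\dot{\mathbf x}$, the equations
are
\begin{align}
 &a^2\dot f+\mathbf v\cdot\nabla f
 -a^2\nabla\phi\cdot\frac{\partial f}{\partial\mathbf v}=0\,,\\
 &a^2\nabla^2\phi=4\pi G\rho_{0}\,a\,\delta\,,
\end{align}
where $\rho_0=1/6\pi Gt_0^2$ is the mean density at $t_0$. The background
$\bar f$ is a time independent Maxwellian with dispersion
$v_0^2=k_BT_0/m$. Brackets will denote averages over it, and we write
$f=\bar f(1+h)$.

The Boltzmann entropy is conserved, and it equals $S$ at $t_0$ when the
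gas starts in local equilibrium. It follows that
$\Delta S=k_B\int f\ln(f/f_{\rm eq})\,d^3x\,d^3v$. To first order
$f_{\rm eq}=\bar f(1+h_{\rm eq})$, where $h_{\rm eq}$ is the orthogonal
projection of $h$ on $1$, $\mathbf v$ and $|\mathbf v|^2$. To second
order we therefore have a sum over Fourier modes,
\begin{equation}\label{SQ}
 \Delta S=\tfrac12Nk_B\sum_{\mathbf k}Q_{\mathbf k}\,,\qquad
 Q=\left\langle|h-h_{\rm eq}|^2\right\rangle.
\end{equation}

For a given mode we define $\zeta=\mathbf k\cdot\mathbf v/kv_0$ and a new
time $u$ by $du=kv_0\,dt/a^2$, with $u=0$ at $t_0$. A prime denotes $d/du$
from now on. The linearized equation \cite{gilbert66} takes the form
\begin{equation}\label{linV}
 h'+i\zeta(h-w)=0\,,\qquad w=g\,\delta\,,\qquad\delta=\langle h\rangle\,,
\end{equation}
where
\begin{equation}\label{g}
 g=\frac{k_J^2}{k^2}\,a=\frac{6}{(u_\infty-u)^2}\,,\qquad
 u_\infty=\sqrt6\,\frac{k}{k_J}\,.
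\end{equation}
Here $k_J^2=4\pi G\rho_0/v_0^2$ defines the initial Jeans wave number,
and $u\to u_\infty$ as $t\to\infty$. We let the gas start at a uniform
temperature, with
\begin{equation}\label{init}
 h(0)=\delta_0+i\beta\zeta\,,\qquad\delta_0\geq0\,,\quad\beta\geq0\,,
\end{equation}
up to a common phase, where $\delta_0$ and $\beta$ are not both zero.
Since $\delta'(0)=\beta$, these are the data in which the gas is at rest
or falls towards the overdensities. The velocity of the growing dust mode
corresponds to $\beta=2\delta_0/u_\infty$.

Applying Eq.~\eqref{linV} to $h-w$, we find
\begin{align}
 h-w={}&\left[\delta_0-w(0)+i\beta\zeta\right]e^{-i\zeta u}\notag\\
 &-\int_0^u\!dy\;w'(u-y)\,e^{-i\zeta y}\,.
\end{align}
Let $H_j$ be the Hermite polynomials $\zeta$, $\zeta^2-1$,
$\zeta^3-3\zeta,\dots$, and define $B_j$ for $j\geq1$ by
$\langle H_jh\rangle=-(-i)^jB_j$. We have
$\langle H_je^{-i\zeta y}\rangle=(-i)^jL_j(y)$ with
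$L_j(y)=y^je^{-y^2/2}$, and so
\begin{align}
 B_j={}&[g(0)-1]\,\delta_0L_j(u)+\beta L_j'(u)\notag\\
 &+\int_0^u\!dy\;L_j(y)\,w'(u-y)\,.\label{Bj}
\end{align}
The quantities $\delta$, $w$ and $B_j$ are real. The lowest moments of
Eq.~\eqref{linV} are
\begin{equation}\label{hier}
 \delta'=B_1\,,\quad B_1'=w-\delta-B_2\,,\quad B_2'=2B_1-B_3\,,
\end{equation}
and we also get $\langle|h|^2\rangle'=2wB_1$.

The function $|\mathbf v|^2/v_0^2-3$ has squared norm $6$, and its scalar
product with $h$ is $B_2$. Hence
$Q=\langle|h|^2\rangle-\delta^2-B_1^2-B_2^2/6$. Differentiating and using
Eq.~\eqref{hier}, we obtain
\begin{equation}\label{Qprime}
 Q'=\tfrac13B_2\left(4B_1+B_3\right).
\end{equation}
For long wavelengths $B_3$ is negligible and
$B_2\approx2(\delta-\delta_0)$. Then
$Q\approx\frac43(\delta-\delta_0)^2$, and we recover Eq.~\eqref{total}.

For general wavelengths free streaming competes with gravity. In appendix
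\ref{app:jeans} we prove that both factors in Eq.~\eqref{Qprime} stay
positive when $k\leq k_J$, and that their product can be negative when
$k>k_J$. This is our third main result.

\emph{The second order entropy of a mode increases at all times, for all
initial data of the form \eqref{init}, if and only if $k\leq k_J$.}

By Eq.~\eqref{SQ}, the entropy increases for any superposition of such
modes with $k\leq k_J$, whatever its shape.

\section{Conclusions}\label{sec:con}
Our aim was to find out when the ordinary entropy of a gas increases
during gravitational collapse. For a cold gas the increase is due to
shear, and the sign of the single function $\chi$ decides whether it
takes place for all collision rates. It does so in any irrotational dust
flow until the shear has turned by $30^\circ$, and for every LTB or
Szekeres growing mode until the singularity. The conclusion of
Amarzguioui and Gr{\o}n is thereby extended to arbitrary amplitudes and
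profiles and beyond spherical symmetry, without the hydrostatic
assumption. Their general conjecture fails, and in the LTB and Szekeres
models it fails precisely when the density contrast has a turning point.
At finite temperature the dividing line is the Jeans length. We also
found that, for collisionless growing modes, two proposed gravitational
entropies are proportional at second order to the entropy gained by the
matter.

The nonlinear results hold to leading order in the thermal speed, before
shell crossing, and for collisions that obey Eq.~\eqref{Pdot}. The
optimality of $30^\circ$ refers to arbitrary shear histories, and we have
not shown that the extreme histories occur in solutions of the Einstein
equations. It also remains open whether the total entropy increases up to
shell crossing for every scalar growing mode of large amplitude.

\appendix
\section{Shear of changing direction}\label{app:turn}
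Assume that $\sigma\neq0$ on $[t_0,t]$ and that $\Omega(t)\leq\pi/6$, and
fix $t'$ in $[t_0,t)$. A parallel transported frame obeys
$\dot e^i_a=-K^i{}_je^j_a$. Let $B$ be the matrix
$\gamma_{ij}(t')e^i_ae^j_b$, rescaled to have unit determinant. As a
function of the time at which the frame is taken, it satisfies
\begin{equation}
 \dot B=-(\sigma B+B\sigma)\,,\qquad B(t')=I\,,
\end{equation}
and $\chi(t',t)$ is a positive multiple of $-\sigma\cdot B$ at time $t$.
We will bound the angle between $\sigma$ and $-B^{\rm TF}$ by comparing
both with the trace-free matrix $\ell=-\frac12\ln B$.

The first step adapts the familiar fact that the angle between the chord
and the tangent of a curve is controlled by its total curvature. In a
basis where $B$ is diagonal with entries $b_a=e^{-2\ell_a}$, the
derivative of $\ln B$ has entries
$\dot B_{ab}(\ln b_a-\ln b_b)/(b_a-b_b)$ \cite{bhatia07}. This gives
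\begin{equation}
 \dot\ell_{ab}=\sigma_{ab}\,(\ell_a-\ell_b)\coth(\ell_a-\ell_b)\,,
\end{equation}
where the factor multiplying $\sigma_{ab}$ is one if $\ell_a=\ell_b$.
Since $x\coth x\geq1$, we get
\begin{equation}\label{elldot}
 \ell\cdot\dot\ell=\ell\cdot\sigma\,,\qquad
 \sigma\cdot\dot\ell\geq|\sigma|^2\,.
\end{equation}
Put $\hat\ell=\ell/|\ell|$ and $\cos\alpha=\hat\ell\cdot\hat\sigma$. Just
after $t'$ we have $\ell\neq0$, and $\alpha\to0$ as the time approaches
$t'$. Equation \eqref{elldot} implies
\begin{equation}
 \hat\sigma\cdot\frac{d\hat\ell}{dt}\geq
 \frac{|\sigma|}{|\ell|}\sin^2\alpha\geq0\,.
\end{equation}
Furthermore, $d\hat\sigma/dt$ is orthogonal to $\hat\sigma$, so that
$\hat\ell\cdot d\hat\sigma/dt\geq-|d\hat\sigma/dt|\sin\alpha$. Adding the
two inequalities, we find $\dot\alpha\leq|d\hat\sigma/dt|$ whenever
$0<\alpha<\pi$. Therefore $\alpha\leq\Omega(t)\leq\pi/6$ as long as
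$\ell\neq0$. But then $d|\ell|/dt=|\sigma|\cos\alpha>0$, so $\ell$ cannot
return to zero, and the bound holds up to the time $t$.

For the second step we order the eigenvalues as
$\ell_1\geq\ell_2\geq\ell_3$. The trace-free diagonal matrices with this
ordering form a plane wedge with edges along $\diag(2,-1,-1)$ and
$\diag(1,1,-2)$. Its opening angle is $\pi/3$. The matrix $-B^{\rm TF}$
lies in the same wedge, because $-e^{-2x}$ is strictly increasing. If two
of the $\ell_a$ coincide, the two matrices lie on the same edge, and
otherwise both lie in the interior. In either case the angle between them
is less than $\pi/3$.

The angle between $\sigma$ and $-B^{\rm TF}$ is thus less than
$\pi/6+\pi/3=\pi/2$. It follows that $-\sigma\cdot B>0$, and hence that
$\chi(t',t)>0$.

It remains to show that $\pi/6$ cannot be replaced by a larger angle.
Take $\nu=0$, $t'=t_0$ and a diagonal shear with direction
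\begin{equation}
 \hat\sigma=\sqrt{\tfrac23}\diag\!\left(\cos\varphi,
 \cos(\varphi-\tfrac{2\pi}{3}),\cos(\varphi+\tfrac{2\pi}{3})\right).
\end{equation}
Then $\ell=\int\sigma\,dt$ and $\Omega=\int|\dot\varphi|\,dt$. First hold
$\varphi$ at a small value $\varphi_1>0$, for which the third entry is
strictly the smallest, until $\int|\sigma|\,dt=\mathcal L$. Then lower
$\varphi$ smoothly to a value $\varphi_2$ just below $-\pi/6$, while
$\int|\sigma|\,dt$ grows by at most one. As $\mathcal L\to\infty$, the
final value of $B/\tr B$ tends to $\diag(0,0,1)$, and the final value of
$\hat\sigma_{33}$ is positive. For large $\mathcal L$ we thus have
$\chi(t_0,t)<0$ and $\dot s<0$, with $\Omega=\varphi_1-\varphi_2$
arbitrarily close to $\pi/6$. This completes the proof.

\section{The Jeans condition}\label{app:jeans}
Let $k\leq k_J$, so that $g(0)\geq1$ and $u_\infty\leq\sqrt6$. We first
need the inequality
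\begin{equation}\label{ineq}
 g(u)\left(1-u^2e^{-u^2/2}\right)\geq1\,,\qquad0\leq u<u_\infty\,.
\end{equation}
Equation \eqref{g} gives $g\geq(1-u/\sqrt6)^{-2}$. For $u\geq\sqrt6/2$ we
then have $g\geq4$, while the second factor is at least $1-2/e>1/4$. For
$u\leq\sqrt6/2$ it is enough to show that
$ue^{-u^2/2}+u/6\leq2/\sqrt6$. Here the left hand side is at most
$e^{-1/2}+\sqrt6/12$, and this is less than $2/\sqrt6$ because $e>8/3$.

Next we show that $w'>\beta$ for all $u>0$. We have
$w'=g\delta'+g'\delta$ with $g'>0$. If $\delta_0>0$, then $w'(0)>\beta$.
If $\delta_0=0$, Eq.~\eqref{hier} gives $\delta''(0)=0$, so that
$w'=g(0)\beta+2g'(0)\beta u+O(u^2)$. In both cases $w'>\beta$ for small
$u>0$.

Suppose that $w'>\beta$ on $(0,u_1)$. The first term in Eq.~\eqref{Bj} is
non-negative, and therefore
\begin{equation}\label{Blow}
 B_j(u)>\beta\left[L_j'(u)+\int_0^uL_j\,dy\right]
\end{equation}
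for $0<u\leq u_1$. For $j=1$ this says that
$\delta'>\beta(1-u^2e^{-u^2/2})\geq0$, so $\delta$ is positive. Equation
\eqref{ineq} now gives $w'(u_1)>g\delta'>\beta$. Thus $w'$ can never come
down to $\beta$, and Eq.~\eqref{Blow} holds on the whole interval
$(0,u_\infty)$.

For $j=2$ we use
$\int_0^uL_2\,dy\geq(u^3/3+u^5/15)e^{-u^2/2}$, which is seen by
differentiating both sides. We find
\begin{equation}
 B_2>\beta u\left(2-\tfrac23u^2+\tfrac1{15}u^4\right)e^{-u^2/2}\geq0\,,
\end{equation}
since the quadratic in $u^2$ has no real roots. For $j=1$ and $j=3$ the
integrals are elementary, and
\begin{equation}
 4B_1+B_3>\beta\left[6-(2+2u^2+u^4)e^{-u^2/2}\right]\geq0\,.
\end{equation}
The last step follows from the first four terms of the exponential
series, which give
\begin{equation}
 6e^{u^2/2}-2-2u^2-u^4\geq4+u^2\left(1-\tfrac14u^2+\tfrac18u^4\right)>0\,.
\end{equation}
By Eq.~\eqref{Qprime} we conclude that $Q'>0$ for all $u>0$.

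Now let $k>k_J$, so that $\mu\equiv1-g(0)>0$. Take $\delta_0=1$ and a
small $\beta>0$. Near $u=0$ the function $w'$ is bounded uniformly in
$\beta$, so for $u$ of order $\beta$ Eq.~\eqref{Bj} gives
\begin{align}
 B_1&=\beta-\mu u+O(\beta^2)\,,\notag\\
 B_2&=2\beta u-\mu u^2+O(\beta^3)\,,
\end{align}
and $B_3=O(\beta^3)$. At $u=3\beta/2\mu$ we then have
\begin{equation}
 Q'=-\frac{\beta^3}{2\mu}+O(\beta^4)\,,
\end{equation}
which is negative for small $\beta$. Every mode shorter than the Jeans
length therefore admits infalling data for which the entropy decreases,
and the proof is complete.

\end{document}
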